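# A short construction of extremal domains of big volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Sicbaldi's theorem on extremal domains that are complements of small perturbed balls. One argument covers all the dimensions and boundary conditions of the theorem. It consists of a gradient estimate, a Pohozaev identity and one application of Schauder's fixed point theorem, and it improves several of the original estimates. In two borderline cases the original bound on the position of the hole is false. We give counterexamples and prove the sharp bound.

## 1. Introduction

Let $(M,g)$ be a smooth compact connected Riemannian manifold of dimension $n\ge2$. There are two cases, indexed by $k$.

- **Case 1** ($k=1$): $\partial M\neq\emptyset$, with the Dirichlet condition.
- **Case 2** ($k=2$): $n\ge4$, and $\partial M$ is empty or carries the Neumann condition.

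Let $\lambda_0$ be the first eigenvalue of $-\Delta_g$ on $M$, and let $\phi_0>0$ be its eigenfunction with $\int_M\phi_0^2=1$. In Case 2, $\phi_0$ is constant. Throughout, $p_0$ is an interior nondegenerate critical point of $\phi_0$ in Case 1, and of the scalar curvature $\mathrm{Scal}$ in Case 2.

For a hole $\Omega$ with closure in the interior of $M$, let $\lambda$ and $u>0$ be the first eigenvalue and eigenfunction on $M\setminus\Omega$. Here $u=0$ on $\partial\Omega$, and the condition on $\partial M$ is unchanged. The domain $M\setminus\Omega$ is *extremal* if the derivative of $\lambda$ vanishes along every flow of $M$ that preserves the volume of $\Omega$.

Fix $\alpha\in(0,1)$. Write $S=S^{n-1}$, write $\|v\|=\|v\|_{C^{2,\alpha}(S)}$, and let $B_r\subset\mathbb R^n$ be the ball of radius $r$. Identifying $T_pM$ with $\mathbb R^n$, put
$$\Omega(\epsilon,p,v)=\{\exp_p(r\theta):\ \theta\in S,\ 0\le r<\epsilon(1+v(\theta))\}.$$
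Its boundary is the normal graph of $w=\epsilon v$ over the geodesic sphere of radius $\epsilon$ about $p$. As in the proof in [S], the norm of $w$ is taken on the unit sphere.

### Previous results

Following Ye's work on constant mean curvature spheres [Y], Pacard and Sicbaldi [PS] constructed extremal domains of small volume. Delay and Sicbaldi [DS] later extended that construction.

For big volume, the main theorem of Sicbaldi [S] (we quote the 2009 version) asserts the following. For all small $\epsilon$ there is a smooth hole $\Omega(\epsilon,p_\epsilon,v_\epsilon)$ of volume $|B_\epsilon|$, with extremal complement, such that $\operatorname{dist}(p_\epsilon,p_0)\le C\epsilon$. Moreover $\|w_\epsilon\|=\epsilon\|v_\epsilon\|$ is at most $C\epsilon^{k+1}$ if $n>2k$, and at most $C\epsilon^{k+1}|\log\epsilon|$ if $n=2k$. I know of no proof other than that of [S].

### Results

Put
$$\omega(r)=\begin{cases}r^k,&n\ge3,\\ r(1+|\log r|),&n=2,\end{cases}\qquad
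d_\epsilon=\begin{cases}1/|\log\epsilon|,&n=2k,\\ \epsilon,&n=2k+1,\\ \epsilon^2|\log\epsilon|,&n=2k+2,\\ \epsilon^2,&n\ge2k+3.\end{cases}$$

**Theorem 1.** *For all small $\epsilon>0$ there are $p_\epsilon\in M$ and $v_\epsilon\in C^\infty(S)$ such that $\Omega_\epsilon=\Omega(\epsilon,p_\epsilon,v_\epsilon)$ has volume $|B_\epsilon|$, the domain $M\setminus\Omega_\epsilon$ is extremal, and*
$$\|v_\epsilon\|\le C\omega(\epsilon),\qquad \operatorname{dist}(p_\epsilon,p_0)\le Cd_\epsilon .$$

This removes the logarithm from the shape estimate in Case 2, $n=4$, and improves the distance estimate for $n\ge2k+2$. It contains every assertion of Sicbaldi's theorem except the bound $\operatorname{dist}(p_\epsilon,p_0)\le C\epsilon$ for $n=2k$. That bound is false, and ours is sharp:

**Theorem 2.** *In Case 1 with $n=2$, and in Case 2 with $n=4$, there is a triple $(M,g,p_0)$ as above with the following property. No sequence of smooth holes $\Omega(\epsilon,p,v)$ with $\epsilon\to0$ and extremal complements satisfies*
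$$\operatorname{dist}(p,p_0)+\|v\|=o(1/|\log\epsilon|).$$

The discrepancy can be seen in the last step of [S]. There a map with a remainder $O(1/|\log\epsilon|)$ is treated as smooth at $\epsilon=0$.

### What is simpler

The proof in [S] builds the eigenfunction by matched asymptotics in weighted spaces, separately for $n=2$ and $n\ge3$. It expands a Green function to third order, and uses a second matching construction to control the linearized problem as $\epsilon\to0$. It then solves for the shape and the centre in turn. We need none of these steps.

1. We estimate the quotient $u/\phi_0$ directly, and only to leading order (Section 3).
2. A Pohozaev identity turns this leading order into the equation for the centre (Section 4). The only curvature computation is the trace of the Ricci tensor.
3. One fixed point gives the volume, shape and centre together (Section 5). It needs only continuity at fixed $\epsilon$.

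We use standard linear elliptic theory [GT] and, for the $C^\infty$ smoothness of the boundary, a theorem of Kinderlehrer and Nirenberg [KN]. No result of [S] is used.

The parametrization of the holes and the operator $\mathcal H$ below come from [PS, S]. Removing the cokernel by moving the centre is an idea from [PX, DS]. Division by the ground state and the Rellich–Pohozaev identity are classical. Theorem 2 is suggested by the role of Green functions in expansions in powers of $1/|\log\epsilon|$, as in [KTW].

## 2. Preliminaries

Choose an orthonormal frame near $p_0$ that is parallel along geodesics from $p_0$. It defines normal coordinates $x=r\theta$ centred at each $p$ near $p_0$. After multiplying $g$ by a constant, we may assume that these charts map $B_6$ into the interior of $M$.

The operators $D$ and $\Delta$ are Euclidean. The symbols $\nabla$, $\operatorname{div}$, $\langle\cdot,\cdot\rangle$ and integrals with no measure displayed refer to $g$. We write $\Omega=\Omega(\epsilon,p,v)$, with outward unit normal $\nu$. Constants are uniform for $p$ near $p_0$ and for small $\epsilon$ and $\|v\|$. In particular we assume $|v|\le1/10$.

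Put $\rho=\phi_0^2$ and $L=\rho^{-1}\operatorname{div}(\rho\nabla\,\cdot\,)$. We have $g(\partial_r,\partial_r)=1$ and
$$g_{ij}=\delta_{ij}+O(r^2),\quad \log\sqrt{\det g}=-\tfrac16\mathrm{Ric}_{ij}(p)x^ix^j+O(r^3),\quad \rho=\rho(p)+O(r^k).\tag{1}$$
These are Taylor expansions of smooth functions of $(p,x)$, so they may be differentiated.

For a function $f$ and a vector field $X$, set $Y=\rho\,(|\nabla f|^2X-2(Xf)\nabla f)$. The product rule gives the Pohozaev identity
$$\operatorname{div}Y=|\nabla f|^2\operatorname{div}(\rho X)-\rho\,(\mathcal L_Xg)(\nabla f,\nabla f)-2\rho\,(Xf)\,Lf.\tag{2}$$
It holds for any positive weight $\rho$. If $f$ is constant on $\partial\Omega$, then $\langle Y,\nu\rangle=-\rho|\nabla f|^2\langle X,\nu\rangle$ there.

**Lemma 3** (classical; see [EI]). *If $\Omega$ is smooth, then $M\setminus\Omega$ is extremal if and only if $|\nabla u|$ is constant on $\partial\Omega$.*

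*Proof.* Let $X$ generate a deformation. Only its values near $\partial\Omega$ matter, so assume that it vanishes near $\partial M$. Pull back $g$ by the flow and differentiate the Rayleigh quotient of the simple eigenvalue $\lambda$. Using (2) with weight $1$, we get
$$\dot\lambda\int u^2=\int\Big[(|\nabla u|^2-\lambda u^2)\operatorname{div}X-(\mathcal L_Xg)(\nabla u,\nabla u)\Big]=\int_{\partial\Omega}|\nabla u|^2\langle X,\nu\rangle .$$
For a volume preserving deformation, $\langle X,\nu\rangle$ has mean zero. Conversely, every smooth $\varphi$ of mean zero arises in this way. Indeed, $\varphi\nu$ extends to a divergence-free field near $\partial\Omega$ by solving a linear ODE along the normal geodesics. ∎

### The Euclidean model

Write $v=\sum_{j\ge0}v_j$ in spherical harmonics, and put
$$\Pi v=\sum_{j\ge2}v_j,\qquad \mathcal Hv=\sum_j(j-1)v_j.$$
The operator $\mathcal H+1$ is the Dirichlet-to-Neumann map of $B_1$. By the solvability of the Robin problem [GT, Theorem 6.31], $\mathcal H+2:C^{2,\alpha}\to C^{1,\alpha}$ is an isomorphism. By the Fredholm alternative, so is $\mathcal H:\Pi C^{2,\alpha}\to\Pi C^{1,\alpha}$. This holds for every $\alpha\in(0,1)$.

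Let $\Gamma(r)=\int_1^rt^{1-n}dt$, viewed also as a radial harmonic function.

**Lemma 4.** *For small $\|v\|$ there is a harmonic function $Z_v$ on $\{r>1+v(\theta)\}$ such that $\Gamma+Z_v$ is constant on the boundary,*
$$|Z_v|\le C\|v\|r^{1-n},\qquad \|Z_v\|_{C^{2,\alpha}}\le C\|v\|,$$
*and, in $C^{1,\alpha}(S)$,*
$$|D(\Gamma+Z_v)|^2\big((1+v)\theta\big)=1-2(n-1)v_0+2\mathcal H\Pi v+O(\|v\|^2).$$

*Proof.* On the bounded domain $\{r<1/(1+v)\}$, let $Z^*$ be harmonic with boundary values $(1+v)^{n-2}(\kappa-\Gamma(1+v))$. Choose the constant $\kappa$ so that $Z^*(0)=0$. This is a linear equation for $\kappa$ with positive coefficient. Let $Z_v(x)=r^{2-n}Z^*(x/r^2)$ be the Kelvin transform. Then $\Gamma+Z_v=\kappa$ on the boundary.

Pull $Z^*$ back to $B_1$ by $x\mapsto x/(1+\chi_0(r)v(\theta))$, where $\chi_0$ is a cutoff equal to $0$ near $0$ and to $1$ near $1$. This gives an invertible Dirichlet problem whose coefficients and data depend smoothly on $v$. Hence $\kappa$ and the pulled-back function in $C^{2,\alpha}(\overline B_1)$ depend smoothly on $v$. Both vanish at $v=0$, which gives the two bounds.

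Linearizing at $v=0$, the pulled-back function is $-\sum_{j\ge1}r^jv_j+O(\|v\|^2)$. So at $(1+v)\theta$ we have
$$\partial_rZ_v=\sum_{j\ge1}(n-2+j)v_j+O(\|v\|^2),\qquad \Gamma'=1-(n-1)v+O(\|v\|^2).$$
Substitute these in $\Gamma'^2+2\Gamma'\partial_rZ_v+|DZ_v|^2$. ∎

## 3. The eigenfunction near the hole

Extend $u$ by zero to $\Omega$, and put
$$c=\int_Mu\phi_0,\qquad f=\frac u{\phi_0}-c,\qquad \mu=\lambda-\lambda_0,\qquad b=\mu c.$$
Then $f$ is constant on $\overline\Omega$, and outside $\overline\Omega$
$$Lf=-\mu u/\phi_0=-\mu f-b.\tag{3}$$
Normalize $u$ so that the Euclidean flux of $Df$ through $\partial\Omega$, taken from outside, is $|S|$. Since $u\ge0$, the integrand of this flux is $|Df|$. Therefore $\int_{\partial\Omega}|\nabla u|\le C$.

The function we must make constant is
$$F(\theta)=\frac{\epsilon^{2n-2}}{\rho(p)}\,|\nabla u|^2\big(\epsilon(1+v(\theta))\theta\big).$$

**Proposition 5.** *Let $\eta(r)=\omega(r)+\|v\|$. On $\overline B_1\setminus\Omega$,*
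$$Df=r^{1-n}\big(\theta+O(\eta(r))\big),\qquad Lf=O(1).\tag{4}$$
*Moreover, in $C^{1,\alpha}(S)$,*
$$F=1-2(n-1)v_0+2\mathcal H\Pi v+O\big(\|v\|^2+\omega(\epsilon)\big).\tag{5}$$

*Proof.* **Step 1: away from the hole.** Test the Rayleigh quotient with $\phi_0$ times a cutoff that rises from $0$ to $1$, linearly in $\log r$, on $2\epsilon\le r\le\sqrt\epsilon$. This shows that $0\le\mu\to0$ uniformly as $\epsilon\to0$.

If $\psi$ is smooth and satisfies the boundary condition on $\partial M$, Green's formula gives
$$\int_Mu\,(\Delta_g+\lambda)\psi=\int_{\partial\Omega}\psi\,|\nabla u|.$$
Taking $\psi=\phi_0$ yields $0<b=\int_{\partial\Omega}\phi_0|\nabla u|\le C$.

For smooth $\zeta$, let $R_\lambda\zeta$ be the solution $\psi\perp\phi_0$ of $(\Delta_g+\lambda)\psi=\zeta-(\int\zeta\phi_0)\phi_0$ on $M$, with the boundary condition on $\partial M$. Since $\lambda$ stays away from the higher eigenvalues of $M$, elliptic regularity gives $\|R_\lambda\zeta\|_\infty\le C\|\zeta\|_\infty$. Green's formula becomes
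$$\int_M\phi_0f\zeta=\int_{\partial\Omega}(R_\lambda\zeta)\,|\nabla u|.\tag{6}$$
Hence $\|\phi_0f\|_{L^1}\le C$. Interior estimates for (3) now give, for each fixed $r_1>0$ and all small $\epsilon$,
$$\|f\|_{C^3(\{r_1\le r\le5\})}\le C(r_1).\tag{7}$$

**Step 2: the Euclidean Laplacian of $f$.** For the dyadic scales $s=2^j\epsilon\le2$, $j\ge0$, put
$$A_s=\{\tfrac23s<r<\tfrac32s\}\setminus\overline\Omega,\qquad A_s'=\{\tfrac35s<r<2s\}\setminus\overline\Omega .$$
These sets touch $\partial\Omega$ only when $s=\epsilon$. Define
$$[z]_s=s^{n-1}\|(Dz)(s\,\cdot)\|_{C^{1,\alpha}(A_s/s)},\qquad N=1+\max_s\,[f]_s<\infty .$$
Integrating $Df$ along rays from $r=1$ gives $|f|\le CN(1+|\Gamma(r)|)\le CNr^{k-n}$. By (1), the second-order coefficients of $\Delta-L$ are $O(r^2)$ and its first-order coefficients are $O(r^{k-1})$. So (3) and (7) give
$$\|(\Delta f)(s\,\cdot)\|_{C^{0,\alpha}(A'_s/s)}\le CNs^{k-n}.\tag{8}$$

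**Step 3: comparison with the model.** Let $U(x)=\Gamma(r)+\epsilon^{2-n}Z_v(x/\epsilon)$. This function is harmonic outside $\Omega$, is constant on $\partial\Omega$, and has flux $|S|$. By Lemma 4 and interior estimates, $[U-\Gamma]_s\le C\|v\|$.

Let $E=\chi\,(f-U)$, where $\chi\in C_c^\infty(B_5)$ equals $1$ on $B_4$. Put $h=\Delta E$ outside $\Omega$ and $h=0$ inside. Then $|h|\le CNr^{k-n}$. Also $\int h\,dx=0$, because $f$ and $U$ have the same flux. So the Newtonian potential $P$ of $h$, with $\Delta P=h$, is $O(r^{1-n})$ at infinity. For $r\le4$,
$$|DP(x)|\le CN\int_{B_5}|x-y|^{1-n}|y|^{k-n}\,dy\le CNr^{1-n}\omega(r).\tag{9}$$
For the last inequality, substitute $y=ry'$. The resulting integral converges at infinity if $n>k+1$, and diverges logarithmically in the remaining case $n=2$.

The function $W=E-P$ is harmonic outside $\Omega$ and is $O(r^{1-n})$ at infinity. Its Kelvin transform is therefore harmonic on a bounded domain and vanishes at the origin. By the maximum principle, $W$ vanishes somewhere on $\partial\Omega$, and $r^{n-2}|W|$ is largest on $\partial\Omega$. Since $E$ is constant on $\partial\Omega$, (9) gives
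$$r^{n-2}|W|\le C\epsilon^{n-2}\operatorname{osc}_{\partial\Omega}P\le CN\omega(\epsilon).$$
Using (9) again, $\operatorname{osc}_{A_s'}E\le CNs^{2-n}\omega(s)$.

Now apply the Schauder estimate on $A'_s/s$, together with (8). For $s>\epsilon$ this is the interior estimate. For $s=\epsilon$ it is the boundary estimate with constant Dirichlet data. We obtain
$$[f-U]_s\le CN\omega(s).\tag{10}$$

**Step 4: absorption.** By (10), $[f]_s\le C+CN\omega(s)$. Fix $r_1$ with $C\omega(r_1)\le\frac12$, and use (7) for the scales $s\ge r_1$. This gives $N\le C'+N/2$, so $N$ is uniformly bounded.

Now (10) gives the first part of (4). In particular $\partial_rf>0$ below a fixed radius, so $f\le C$ on $\overline B_1$ by (7). Then (3) gives $0\le-Lf\le C$.

Finally, $|\nabla u|^2=\rho\,g^{ij}\partial_if\,\partial_jf$ on $\partial\Omega$. So (5) follows from (1), Lemma 4, and (10) with $s=\epsilon$. ∎

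## 4. The equation for the centre

Move the centre $p$ with velocity $e\in\mathbb R^n\cong T_pM$. Let $X_e$ be the velocity field of the points whose normal coordinates stay fixed. It is linear in $e$, and $\mathcal L_{X_e}g$ is the derivative of $g_{ij}(x)$ with respect to $p$ in the direction $e$. For $|e|=1$ we therefore have
$$X_e=e+O(r),\qquad \mathcal L_{X_e}g=O(r^2),\qquad(\mathcal L_{X_e}g)(\partial_r,\partial_r)=0.\tag{11}$$
Likewise $\operatorname{div}X_e$ is the derivative of $\log\sqrt{\det g}$ with respect to $p$. Cubic terms have mean zero on spheres, so (1) gives
$$\operatorname{div}X_e=O(r^2),\qquad \frac1{|S|}\int_S(\operatorname{div}X_e)(r\theta)\,d\theta=-\frac{r^2}{6n}\,\partial_e\mathrm{Scal}(p)+O(r^4).\tag{12}$$

Let $F_0$ be the mean of $F$ on $S$. Define $\beta\in\mathbb R^n$ and $J_s(f)$ by
$$\beta\cdot e=\rho(p)\,\epsilon^{2-2n}\int_{\partial\Omega}(F-F_0)\langle X_e,\nu\rangle,\qquad J_s(f)=\int_{\partial B_s}\langle Y,\partial_r\rangle,$$
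where $Y$ is the field in (2) with $X=X_e$. Finally, put
$$\begin{aligned}
&\text{Case 1:}&&\xi(p)=\nabla\rho(p),&&a_s=\int_{B_s\setminus\Omega}|\nabla f|^2;\\
&\text{Case 2:}&&\xi(p)=-\nabla\mathrm{Scal}(p),&&a_s=\frac{\rho|S|}{6n}\Big(\int_\epsilon^sr^{3-n}dr-\frac{\epsilon^{4-n}}{n+2}\Big).
\end{aligned}$$

**Proposition 6.** *For $|e|=1$ and $2\epsilon\le s\le1$,*
$$\beta\cdot e+J_s(f)=a_s\,\xi(p)\cdot e+O(\mathcal E_s),\qquad\text{where}\quad \mathcal E_s=s+\int_\epsilon^sr^{k+1-n}\eta(r)\,dr .$$

*Proof.* Note that $\epsilon^{k+2-n}\eta(\epsilon)\le C\mathcal E_s$.

Integrate (2) over $B_s\setminus\Omega$. By (4) and (11), its last two terms are $O(r^{4-2n}\eta)$ and $O(r^{1-n})$, so they contribute $O(\mathcal E_s)$. With $Q=\operatorname{div}(\rho X_e)$ we get
$$\beta\cdot e+J_s(f)=\int_{B_s\setminus\Omega}Q\,|\nabla f|^2-\rho(p)\epsilon^{2-2n}F_0\int_\Omega\operatorname{div}X_e+O(\mathcal E_s).\tag{13}$$

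We have $Q(0)=\partial_e\rho(p)$ and $Q-Q(0)=O(r^k)$. In the integral of $(Q-Q(0))|\nabla f|^2$, replace $|\nabla f|^2d\mathrm{vol}_g$ by $r^{2-2n}dx$, and then $\Omega$ by $B_\epsilon$. By (4), each replacement costs $O(\mathcal E_s)$. Writing $\overline Q(r)$ for the Euclidean mean of $Q$ on $\partial B_r$, we find
$$\int_{B_s\setminus\Omega}Q|\nabla f|^2=\partial_e\rho(p)\int_{B_s\setminus\Omega}|\nabla f|^2+|S|\int_\epsilon^s\big(\overline Q(r)-Q(0)\big)r^{1-n}dr+O(\mathcal E_s).\tag{14}$$

By (5), $F_0=1+O(\eta(\epsilon))$. So (12) gives
$$\epsilon^{2-2n}F_0\int_\Omega\operatorname{div}X_e=-\frac{|S|\,\epsilon^{4-n}}{6n(n+2)}\,\partial_e\mathrm{Scal}(p)+O\big(\epsilon^{4-n}\eta(\epsilon)\big).\tag{15}$$

In Case 1, linear terms have mean zero, so $\overline Q-Q(0)=O(r^2)$. The last integral in (14) and the whole of (15) are then $O(\mathcal E_s)$. In Case 2, $\rho$ is constant, $Q(0)=0$, and $\overline Q/\rho$ is given by (12). In both cases, substituting (14) and (15) in (13) proves the claim. ∎

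## 5. Proof of Theorem 1

By nondegeneracy, $p\mapsto\xi(p)$ is a diffeomorphism from a small closed neighbourhood of $p_0$ onto a closed ball $\mathcal B\subset\mathbb R^n$ centred at $\xi(p_0)=0$. We use $\xi$ as the coordinate of $p$.

For small $\epsilon$,
$$a_1\ge C^{-1}\int_\epsilon^1r^{2k-1-n}dr.\tag{16}$$
In Case 1 this follows from (4). In Case 2 it is clear for $n=4$, and for $n\ge5$ it follows from $\frac1{n-4}>\frac1{n+2}$.

For a constant $K$ chosen below, let
$$\mathcal K=\mathcal B\times\{v:\ v_1=0,\ \|v\|\le K\omega(\epsilon)\}.$$
This is a compact convex subset of $\mathbb R^n\times C^{2,\alpha/2}(S)$. On it define
$$T(\xi,v)=\Big(\xi-\frac\beta{a_1},\ \ v-\frac12\mathcal H^{-1}\Pi F-\frac1n\Big(\frac{\operatorname{Vol}\Omega}{|B_\epsilon|}-1\Big)\Big).$$

**$T$ maps $\mathcal K$ into itself.** By (1),
$$\operatorname{Vol}\Omega/|B_\epsilon|=1+nv_0+O(\|v\|^2+\epsilon^2).$$
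Combine this with (5) and $v=v_0+\Pi v$. The linear terms cancel, so the second component of $T$ has norm at most $C_0(\|v\|^2+\omega(\epsilon))$, with $C_0$ independent of $K$. It has no part of degree one. Take $K=2C_0$. Then its norm is at most $K\omega(\epsilon)$ for small $\epsilon$.

On $\mathcal K$ we have $\eta(r)\le C\omega(r)$ for $r\ge\epsilon$. Hence $\mathcal E_1\le C\int_\epsilon^1r^{2k+1-n}dr$; for $n=2$, both sides are of order one. Also $J_1(f)=O(1)$. Proposition 6 and (16) give
$$\Big|\xi-\frac\beta{a_1}\Big|\le C\,\frac{\int_\epsilon^1r^{2k+1-n}dr}{\int_\epsilon^1r^{2k-1-n}dr}\le Cd_\epsilon.\tag{17}$$
Since $d_\epsilon\to0$, the first component of $T$ lies in $\mathcal B$.

**$T$ is continuous.** Fix $\epsilon$ and take a convergent sequence in $\mathcal K$. Pull the $L^2$-normalized eigenfunctions back to a fixed domain. By Schauder estimates they are bounded in $C^{2,\alpha}$. Every subsequential limit is a nonnegative normalized eigenfunction of the limit domain, hence the first one. So they converge in $C^{2,\alpha/2}$, and the same holds with our flux normalization. Thus $F$ converges in $C^{1,\alpha/2}$, and $\beta$, $a_1$ and $\operatorname{Vol}\Omega$ converge.

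**A fixed point is a solution.** By Schauder's fixed point theorem, $T$ has a fixed point. At this point $\beta=0$. The two terms subtracted from $v$ are orthogonal, so both vanish. That is, $\Pi F=0$ and $\operatorname{Vol}\Omega=|B_\epsilon|$. The estimates of Theorem 1 follow from the definition of $\mathcal K$ and from (17).

Since $\Pi F=0$, we have $F-F_0=e\cdot\theta$ for some $e\in\mathbb R^n$. On $\partial\Omega$ we have $\langle X_e,\nu\rangle=e\cdot\theta+o(1)|e|$ as $\epsilon\to0$. Hence
$$0=\beta\cdot e=\rho(p)\,\epsilon^{1-n}\big(|S|/n+o(1)\big)|e|^2 .$$
So $e=0$, and $|\nabla u|$ is a positive constant on $\partial\Omega$.

We now use [KN, Theorem 2]: if a solution of a smooth second-order elliptic equation is $C^2$ up to a $C^1$ hypersurface, on which $u=0$ and $|\nabla u|$ is a positive constant, then the hypersurface is $C^\infty$. Thus $\partial\Omega$ is smooth. By Lemma 3, $M\setminus\Omega$ is extremal. ∎

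## 6. Proof of Theorem 2

This section is not needed for Theorem 1. Let $n=2k$.

Let $G$ be the Green function defined by $\int_M\phi_0G\zeta=(R_{\lambda_0}\zeta)(p_0)/\phi_0(p_0)$ for all smooth $\zeta$. Equivalently,
$$\operatorname{div}(\rho\nabla G)=\delta_{p_0}-\rho,\qquad\int_M\rho\,G=0,\tag{18}$$
and $\phi_0G$ satisfies the boundary condition on $\partial M$. In both cases, the field $\rho\nabla G=\phi_0\nabla(\phi_0G)-\phi_0G\nabla\phi_0$ has zero normal component on $\partial M$.

Suppose that a neighbourhood of $p_0$ has an isometric involution $\sigma$ that fixes $p_0$, preserves $\rho$, and reverses a unit vector $e\in T_{p_0}M$. Put $G^\pm=\frac12(G\pm G\circ\sigma)$. By (18), $LG^-=0$ in distributions near $p_0$, so $G^-$ is smooth there.

**Step 1: if a sequence as in Theorem 2 exists, then $\partial_eG^-(p_0)=0$.**

Along the sequence, $\beta=0$ by Lemma 3, and $b\to b_*:=\rho(p_0)|S|$. By (6) and (7), $f\to b_*G$ in $C^1$ on compact subsets of $B_2\setminus\{0\}$, now centred at $p_0$. By (4),
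$$b_*DG=r^{1-n}\big(\theta+O(\omega(r))\big).$$

Fix a small $s$. Along the sequence,
$$|a_s\xi(p)|\le C|\log\epsilon|\operatorname{dist}(p,p_0)\to0,\qquad \mathcal E_s\le Cs+C\|v\|\,|\log\epsilon|=Cs+o(1).$$
So Proposition 6 gives $J_s(b_*G)=O(s)$.

Our frame is parallel at $p_0$, so $\sigma_*X_e=-X_e$. Hence $J_s(b_*G^+)=0$ by symmetry. Expand the quadratic form $J_s$ at $b_*G^++b_*G^-$, using $b_*\nabla G^+=r^{1-n}(\partial_r+o(1))$. Two of the three cross terms cancel to leading order, leaving
$$J_s(b_*G)=-2b_*\,s^{1-n}\int_{\partial B_s}\rho\,X_eG^-+o(1)\longrightarrow-2b_*^2\,\partial_eG^-(p_0)\qquad(s\to0).$$
This proves Step 1. It remains to find examples with $\partial_eG^-(p_0)\ne0$.

**Step 2: degenerate examples.**

Take $M=[t_-,t_+]\times(\mathbb R/\mathbb Z)^{n-1}$ with coordinates $(t,y)$. Let $p_0=(0,0)$, and let $\sigma(t,y)=(-t,y)$ for $|t|<1$. We arrange that the masses $m_\pm=\int_{\{\pm t>0\}}\rho$ satisfy $m_+>m_-$.

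In Case 2, take the flat metric and $[t_-,t_+]=[-1,2]$.

In Case 1, take $g=V(t)(dt^2+dy^2)$, where $V$ is smooth, $V=1$ for $t\le1$, and $V>1$ for $t>1$. Let $\phi$ solve $\phi''+V\phi=0$ with $\phi=\cos t$ for $t\le1$. Let $t_-=-\pi/2$, and let $t_+$ be the first positive zero of $\phi$. Then $\phi_0$ is a multiple of $\phi$. Up to a common factor,
$$m_\pm=\int_{\{\pm t>0\}}V\phi^2\,dt=\int_{\{\pm t>0\}}\phi'^2\,dt=\int_0^1|\phi'|\,d\phi,$$
where the last integral is taken on the corresponding side. The quantity $\phi'^2+\phi^2$ equals $1$ for $t\le1$, and its derivative $2(1-V)\phi\phi'$ is positive on $(1,t_+)$. So $m_+>m_-$.

In both cases, integrate (18) over $\{t>t_0\}$ and over $\{t<-t_0\}$, and let $t_0\downarrow0$. This gives
$$\int_{\{t=0\}}\rho\,\partial_tG^-=\tfrac12(m_+-m_-)>0 .$$

Now divide $M$ by the translations $y\mapsto y+\tau$, with $\tau\in(\ell^{-1}\mathbb Z/\mathbb Z)^{n-1}$. By (18), the Green function of the quotient lifts to the average of the translates of $G$. So the value of $\partial_tG^-(p_0)$ for the quotient is
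$$\ell^{1-n}\sum_\tau\partial_tG^-(0,\tau).$$
This is a Riemann sum for $\int\partial_tG^-(0,y)\,dy$, which is positive because $\rho$ is constant on $\{t=0\}$. Fix $\ell$ large and replace $M$ by the quotient. Then $\partial_tG^-(p_0)>0$.

**Step 3: making $p_0$ nondegenerate.**

Let $q$ be smooth, even in $t$, and supported near $p_0$. Let $\gamma>0$ be small, and let $\Delta$ be the flat Laplacian in $(t,y)$.

In Case 1, take $q=-y^2$ near $p_0$, and put
$$\phi_\gamma=\phi+\gamma q,\qquad g_\gamma=-\frac{\Delta\phi_\gamma}{\phi_\gamma}\,(dt^2+dy^2).$$
This is a smooth metric, equal to $g$ off the support of $q$. The function $\phi_\gamma$ is a positive Dirichlet eigenfunction of $g_\gamma$, hence the first one. It has a critical point at $p_0$ with Hessian $\operatorname{diag}(-1,-2\gamma)$.

In Case 2, take $q=|x|^4$ near $p_0$, where $x=(t,y)$, and put $g_\gamma=(1+\gamma q)^2g$. Then
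$$\mathrm{Scal}_{g_\gamma}=-6\gamma(1+\gamma q)^{-3}\Delta q=-144\gamma|x|^2+O(|x|^6).$$

In both cases $p_0$ is now a nondegenerate critical point, and $\sigma$ is still a local isometry that preserves $\rho$.

As $\gamma\to0$, the first eigenfunction and the operator $R_{\lambda_0}$ converge to those of $g$. By interior estimates, $G$ converges locally uniformly in a punctured neighbourhood of $p_0$. Since $LG^-=0$ on a fixed ball about $p_0$, the maximum principle and interior estimates show that $G^-$ converges in $C^1$ near $p_0$. So $\partial_tG^-(p_0)>0$ for small $\gamma$. By Step 1, $(M,g_\gamma,p_0)$ has the required property. ∎
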